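# Recurrence of fidelity on the separatrix of the kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum fidelity of the weakly kicked rotor recurs for a coherent state placed on the hyperbolic fixed point. The recurrence time is logarithmic in the effective Planck constant $h$ and independent of the perturbation. The recurrence is complete exactly when the relative change $\epsilon$ of the kick strength is small compared with $1/\ln(1/h)$. It survives the breaking of integrability until the area $\mathcal A$ of the homoclinic lobes reaches $\hbar$, where we find the height $J_0(\mathcal A/2\hbar)^4$ for a range of perturbations. For $\epsilon=h^\gamma$ we obtain one formula valid over any polylogarithmic number of periods. It describes a square wave, its collapse, and a plateau of height $\gamma^2$ at resonant perturbations.

## I. INTRODUCTION

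In a classical system with one degree of freedom, exponential sensitivity to initial conditions is found at the hyperbolic fixed points. The period of the motion diverges on the separatrix, and a periodic kick opens a thin chaotic layer there. One would expect quantum motion to be least stable in this part of phase space.

The usual test of quantum stability is the fidelity of Peres [1],

$$f(t)=|\langle U_1^t\alpha\,|\,U_0^t\alpha\rangle|^2 ,\tag{1}$$

where $U_0$ and $U_1$ are slightly different propagators. Sankaranarayanan and Lakshminarayan [2] used first order perturbation theory to relate its recurrence time to the classical period $T$. For the rotor with kick strength $k$ they obtained $t_r=T^2/(\delta k\,|dT/dk|)$. They concluded that the fidelity recurs only where the motion is nearly harmonic. They found no recurrence at the hyperbolic point, and left open the question of revivals in the dense part of the spectrum.

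Other studies have described echo resonances and decay laws on regular tori [3–6], and revivals inside the islands of nearly resonant rotors [7]. Rigorous results for coherent states at short times and on regular orbits are given in [8].

For a *single autonomous* Hamiltonian much is known about the separatrix. Colin de Verdière and Parisse found its quantization rule [9]. Paul showed that a packet at the hyperbolic point re-forms at multiples of a logarithmic time, for $O(\ln(1/\hbar)/\ln\ln(1/\hbar))$ returns [10]. Lablée proved revivals of the return probability for packets narrow in energy [11], and logarithmic recurrences also appear in out-of-time-order correlators [12]. Homoclinic actions are known to modulate scarred spectra [13].

In this paper we determine the fidelity at the hyperbolic point of the kicked rotor itself. We show that it recurs fully, far beyond the range of perturbation theory, and we locate the thresholds in both the perturbation and the nonintegrability. To our knowledge these fidelity laws are new. Our one-loop operator is a kicked version of Paul's, and our quantization rule is a kicked version of that in [9].

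## II. FORMULATION

We take the rotor on the cylinder, with $q\in\mathbb R/2\pi\mathbb Z$, $p=-i\hbar\partial_q$ and

$$U=B\,e^{-ip^2/2\hbar}B,\qquad B=e^{ik(1-\cos q)/2\hbar}.\tag{2}$$

This quantizes the standard map, observed halfway through the kick. The ordering used in [2] gives the same results (Sec. VI). The propagators $U_0$ and $U_1$ have strengths $k$ and $k(1+\epsilon)$. Subscripts $0,1$ label the two systems, and the subscript $0$ is often dropped.

The origin is hyperbolic with multipliers $e^{\pm\mu}$, where $k=4\sinh^2(\mu/2)$. The resonance has width of order $\mu$ in momentum, so the effective Planck constant is $h=\hbar/\sinh\mu$. **All limits are along sequences with $k,h,\epsilon\to0$.** Errors in states are measured in $L^2$, and $c,C$ denote positive constants.

Parametrize the unstable manifold by $q=Q(z)$, with $Q'(0)=1$, so that the map acts as $z\mapsto e^\mu z$. Let $z(q)$ be the inverse function. The initial arcs of the manifold form a graph $p=\sinh\mu\,S'(q)$, with $S(0)=0$. Define

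$$L=\ln\frac{z(\pi)^2}{h},\qquad T=\frac L\mu,\qquad \Phi=\frac{2S(\pi)}h,\qquad \phi=\Phi_1-\Phi_0 .\tag{3}$$

We shall see that $L=\ln(16/h)+o(1)$ and $\phi\sim4\epsilon/h$. Here $T$ is the time needed to leave a Planck cell at the fixed point and return to it, and $\hbar\Phi$ is the homoclinic action.

We use two published results on the classical map. Let $p^u(q)$ and $p^s(q)$ describe the unstable manifold of $(0,0)$ and the stable manifold of $(2\pi,0)$. Let $\mathcal A$ be the area of a lobe between them. For every $\eta>0$, on compact subintervals of $(0,2\pi)$,

$$p^u-p^s=O\big(e^{-(\pi^2-\eta)/\mu}\big),\qquad \mathcal A=(C_0+o(1))\,e^{-\pi^2/\mu},\quad C_0>0 .\tag{4}$$

The bound is due to Fontich and Simó [14]. The area follows from Lazutkin's formula, proved by Gelfreich [15].

For $\psi\in L^2(\mathbb R)$, let $[\psi]$ be the function $h^{-1/4}\psi(q/\sqrt h)$ restricted to $|q|\le\pi$. The initial state is $\alpha=[g]$ with $g(y)=\pi^{-1/4}e^{-y^2/2}$. This is the coherent state at the fixed point whose aspect ratio matches the resonance.

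**Theorem 1.** *Let the lobe areas of both maps be $o(\hbar)$, and fix an integer $m\ge1$. For $t=mT+O(1/\mu)$,*

$$f(t)=\operatorname{sech}(m\epsilon L/2)+o(1).\tag{5}$$

*If $h\ll|\epsilon|=O(1/L)$, then $f(t)\to0$ for $t=(m-\frac12)T+O(1/\mu)$.*

Thus the fidelity falls to zero and returns to unity whenever $h\ll|\epsilon|\ll1/L$. The recurrence time is $T$ itself, whereas $t_r$ grows as $1/\epsilon$. The next result shows that the condition on the lobes is sharp.

**Theorem 2.** *Let $\mathcal A/2\hbar\to\kappa\in(0,\infty)$ and $L^{-2}\ll|\epsilon|\ll L^{-1}$. For $t=T+O(1/\mu)$,*

$$f(t)\to J_0(\kappa)^4 .$$

By (4), this threshold lies at $\sqrt k\,\ln(1/h)\to\pi^2$. Below it we can follow the fidelity for much longer. Put

$$\rho(\lambda)=\frac{|\Gamma(\frac14+\frac{i\lambda}2)|^2}{(2\pi)^{3/2}},\qquad D(\lambda)=\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{i\lambda}2\Big),\qquad T(\lambda)=\frac{L-D(\lambda)}\mu .\tag{6}$$

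**Theorem 3.** *Let $\limsup\mu L<\pi^2$ and $\min(1,\ln|\epsilon|/\ln h)\to\gamma>0$. Fix $N$ and $\eta_0>0$. Let $0\le t\le L^NT$, and suppose that either $t\ge\eta_0LT$ or $|\operatorname{dist}(t/T,\mathbb Z)-\gamma/2|\ge\eta_0$. Then*

$$f(t)=\Big|\int\rho(\lambda)\,K\Big(\frac t{T(\lambda)}\Big)d\lambda\Big|^2+o(1),\qquad K(u)=\sum_{m\in\mathbb Z}e^{-im\phi}\,\mathbf 1_{|u-m|<\gamma/2}.\tag{7}$$

The formula has a simple reading. A component of scaled energy $\lambda$ circulates with period $T(\lambda)$ and gains the relative phase $\phi$ on each circuit. The two evolutions agree only where $|\epsilon|q^2\ll h$, and this region takes up a fraction $\gamma$ of the period.

**Corollary.** *Under the hypotheses of Theorem 3 there are three regimes.*

*(a) For $t\ll LT$ the fidelity is a square wave. It tends to $1$ if $\operatorname{dist}(t/T,\mathbb Z)<\gamma/2$, and to $0$ otherwise.*

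*(b) For $t/LT\to\tau\in(0,\infty)$, we have $f(t)=|\int\rho\,K(t/T+\tau D)\,d\lambda|^2+o(1)$.*

*(c) For $t\gg LT$, let $\phi_*\in[-\pi,\pi]$ equal $\phi$ modulo $2\pi$. Then*

$$f(t)=\gamma^2f_0\Big(\frac{\phi_*t}{LT}\Big)+o(1),\qquad f_0(\tau)=\Big|\int\rho\,e^{i\tau D}d\lambda\Big|^2 .\tag{8}$$

Here $f_0(0)=1$, and stationary phase gives $f_0(\tau)\sim2\pi\rho(0)^2/(D''(0)|\tau|)$ for large $|\tau|$. If $\phi\in2\pi\mathbb Z$, the fidelity stays on the plateau $\gamma^2$. If $\phi$ stays away from $2\pi\mathbb Z$, it tends to zero and has no revival in this time range.

## III. INVERTED OSCILLATOR

Let $P=-i\partial_y$, $H=\frac12(P^2-y^2)$ and $G=\frac12(yP+Py)$. The operator $G$ generates dilations:

$$e^{-isG}a=a_s,\qquad a_s(y)=e^{-s/2}a(e^{-s}y).$$

We have $e^{-iy^2/2}He^{iy^2/2}=\frac12P^2+G=e^{iP^2/4}Ge^{-iP^2/4}$. Together with its complex conjugate, this gives

$$e^{-isH}V_\pm a=V_\pm a_{\pm s},\qquad V_\pm=e^{\pm iy^2/2}e^{\pm iP^2/4},\qquad \|V_\pm a-e^{\pm iy^2/2}a\|\le\tfrac14\|a''\| .\tag{9}$$

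The inversion $(\mathcal Ia)(y)=|y|^{-1}a(1/y)$ is unitary and reverses the sign of $G$. Hence the unitary operator $\mathcal M=V_-\mathcal IV_+^{-1}$ commutes with $H$.

The even solutions of $Hw=\lambda w$ are multiples of $e^{-iy^2/2}\,{}_1F_1(\frac14+\frac{i\lambda}2;\frac12;iy^2)$. By the asymptotics of this function [16], a real solution can be normalized so that

$$w_\lambda=e^{iy^2/2}a^\lambda+\text{c.c.}+O(|y|^{-5/2}),\qquad a^\lambda=\frac{e^{i\beta(\lambda)}}{\sqrt{4\pi}}\,|y|^{-1/2+i\lambda},\tag{10}$$

where $\beta=-\pi/8-\arg\Gamma(\frac14+\frac{i\lambda}2)$. The expansion is uniform for bounded $\lambda$. Each derivative in $y$ costs a factor $|y|$, and each derivative in $\lambda$ a factor $\ln|y|$.

With this normalization, $\psi\mapsto\hat\psi(\lambda)=\int\psi w_\lambda\,dy$ is the unitary spectral transform on even functions. The Gaussian satisfies $\langle g|e^{-isH}g\rangle=(\cosh s)^{-1/2}$, and Fourier inversion gives $|\hat g|^2=\rho$.

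Finally, $2\beta'=-D$. The function $D$ is even and analytic, and grows as $\ln|\lambda|$. Its partial fraction series shows that $D'>0$ for $\lambda>0$ and that $D''(0)>0$.

## IV. KICKED ROTOR

The function $Q$ is odd and solves

$$Q(e^\mu z)-2Q(z)+Q(e^{-\mu}z)=k\sin Q(z),\qquad S'(Q(z))=\frac{Q(e^\mu z)-Q(e^{-\mu}z)}{2\sinh\mu}.\tag{11}$$

**Lemma 1.** *As $\mu\to0$, we have $Q\to4\arctan(z/4)$ and $\mu\,\partial_\mu Q\to0$, uniformly on compact subsets of $\mathbb C\setminus\{iy:|y|\ge4\}$.*

*Proof.* Allow $\mu$ to be complex, small, and in a narrow sector about the positive axis. For $n\ge3$ the Taylor coefficients obey

$$\Big[\frac{\sinh^2(n\mu/2)}{\sinh^2(\mu/2)}-1\Big]Q_n=(\sin Q-Q)_n .$$

The bracket has modulus at least $1$ and tends to $n^2-1$. So $Q$ is majorized by the solution of $Y=z+\sinh Y-Y$. On a fixed disc it converges to the solution of $(z\partial_z)^2Q=\sin Q$, which is $4\arctan(z/4)$.

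Equation (11) is the leapfrog scheme for this differential equation, with step $\mu$ in $\ln z$. Gronwall's inequality over $O(1/|\mu|)$ steps extends the convergence to any given compact set, provided the sector is narrow enough. Cauchy's estimate in $\mu$ gives the second claim. ∎

It follows that, on compact subsets of $(-2\pi,2\pi)$ and with uniform bounds on derivatives,

$$z=q+O(q^3),\qquad S=q^2/2+O(q^4),\qquad S'\to2\sin(q/2),\qquad z(\pi)\to4 .$$

Since $\mu_1/\mu_0-1\sim\epsilon/2$, we also get $L_1-L_0=O(\epsilon)$ and

$$\partial_q\Big(\frac{S_1}{h_1}-\frac{S_0}{h_0}\Big)=\frac\epsilon h\Big[\sin\frac q2+o(|q|)\Big],\tag{12}$$

which may be differentiated in $q$. This gives the estimates stated after (3).

By time reversal, $p^s(q)=\sinh\mu\,S'(2\pi-q)$. With $u=\ln[z(q)/z(\pi)]$, we measure the mismatch of the two manifolds by

$$\Theta(u)=u+\ln\frac{z(2\pi-q)}{z(\pi)},\qquad d(u)=\sinh\mu\,[S(q)+S(2\pi-q)-2S(\pi)].\tag{13}$$

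**Lemma 2.** *For bounded $u$, both $\Theta$ and $\Theta'$ are $O(e^{-3/\mu})$. For some constant $\vartheta=\vartheta(\mu)$,*

$$d(u)=\tfrac12\mathcal A\,[\cos(2\pi u/\mu+\vartheta)-\cos\vartheta]+o(\mathcal A).$$

*Proof.* Both functions vanish at $u=0$. The limit $4\arctan e^u$ is univalent for $|\operatorname{Im}u|<\pi/2$. By Lemma 1, both are therefore analytic and uniformly bounded on any fixed rectangle $|\operatorname{Re}u|\le R$, $|\operatorname{Im}u|\le3/2$.

They are also nearly periodic. The points of the two manifolds above $q$ have images above $q'$ and $q''$, and $q'-q''=O(e^{-9.8/\mu})$ by (4). Hence $\Theta(u+\mu)-\Theta(u)=O(e^{-9.8/\mu})$.

Write $d=\Sigma^u-\Sigma^s$, where $\Sigma^{u,s}$ are primitives of $p^{u,s}$, and let

$$\ell(q,q')=\tfrac12(q'-q)^2+\tfrac k2(2-\cos q-\cos q')$$

be the generating function of the map. Then $\Sigma^u(q')-\Sigma^u(q)=\ell(q,q')$ and $\Sigma^s(q'')-\Sigma^s(q)=\ell(q,q'')$. Moreover $q''$ is a critical point of $\Sigma^s(\cdot)-\ell(q,\cdot)$. Hence $d(u+\mu)-d(u)=O(e^{-19.6/\mu})$.

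Let $\Theta_l$ and $d_l$ be the Fourier coefficients on $[0,\mu]$. Integrate each function over $[-7,7]$ against

$$(2\pi\mu)^{-1/2}\exp(-u^2/2\mu-2\pi ilu/\mu).$$

By near periodicity, the results are $\Theta_l+O(e^{-9/\mu})$ and $d_l+O(e^{-19/\mu})$. Moving the contour to $\operatorname{Im}u=-\frac32\operatorname{sgn}l$ bounds these integrals by $C(e^{-(3\pi|l|-9/8)/\mu}+e^{-23/\mu})$. Combining this with one integration by parts gives

$$|\Theta_l|\le C\min\big(e^{-8/\mu},|l|^{-1}\big)\ \ (l\ne0),\qquad |d_l|\le C\min\big(e^{-17/\mu},e^{-9.8/\mu}|l|^{-1}\big)\ \ (|l|\ge2).$$

So in mean square $\Theta$ is within $O(e^{-4/\mu})$ of a constant, and $d$ is within $O(e^{-13/\mu})$ of its harmonics with $|l|\le1$. Derivatives of all orders are bounded, so interpolation gives the bounds $e^{-3/\mu}$ and $e^{-12/\mu}$ in $C^2$. The lobe area is the change of $d$ between consecutive critical points. By (4), this forces $4|d_1|\sim\mathcal A$. ∎

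We now turn to quantum propagation. Let $[\psi]^\circ$ be the periodization of $h^{-1/4}\psi(q/\sqrt h)$, and write $\langle y\rangle=(1+y^2)^{1/2}$. By Cauchy–Schwarz,

$$\|[\psi]^\circ\|\le C\|\langle\sqrt h\,y\rangle\psi\|,\qquad \|[\psi]^\circ-[\psi]\|\le C\sqrt h\,\|y\psi\| .$$

For an even amplitude $a$ supported in $|y|\le C/\sqrt h$, let $\mathcal W_\pm a$ be the periodization of

$$e^{\pm iS(q)/h}\,h^{-1/4}|z'(q)|^{1/2}\,a\big(z(q)/\sqrt h\big).$$

These are WKB states on the unstable and stable manifolds.

**Lemma 3.** *Let $\psi$ be a Schwartz function, $\|\cdot\|_*$ a suitable fixed Schwartz norm, and $a$ a smooth amplitude. Then*

$$\|U[\psi]^\circ-[e^{-i\mu H}\psi]^\circ\|\le C\mu h\max_{s=0,\mu}\|\langle\sqrt h\,y\rangle y^4e^{-isH}\psi\|,\tag{14}$$

$$\|U^t[\psi]-[e^{-i\mu tH}\psi]\|\le Ch^{1/5}\|\psi\|_*\qquad(|\mu t|\le L/5+1),\tag{15}$$

$$\|U\mathcal W_\pm a-\mathcal W_\pm a_{\pm\mu}\|\le C\mu\big(\|a''\|+\sqrt h\,\|a'\|+h\|a\|\big).\tag{16}$$

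*If $a$ is supported in $|y|\le Y$, with $1\le Y\le h^{-1/4}$, then also*

$$\|\mathcal W_\pm a-[e^{\pm iy^2/2}a]\|\le ChY^4\big(\|a\|+\|ya'\|\big).\tag{17}$$

*Proof.* Replace $1-\cos q$ in (2) by $q^2/2$. In the variable $y=q/\sqrt h$ the propagator becomes

$$e^{i\tanh(\mu/2)y^2/2}\,e^{-i\sinh\mu\,P^2/2}\,e^{i\tanh(\mu/2)y^2/2}=e^{-i\mu H}.$$

The identity holds because both sides are metaplectic operators with the same linear map, and both equal $1$ at $\mu=0$. The replacement changes $B$ by $O(\mu hy^4)$, and free motion commutes with periodization. This proves (14). Summing (14) with $\|y^je^{-isH}\psi\|\le Ce^{j|s|}\|\psi\|_*$ gives (15).

For (16), the first half kick produces an action $\sinh\mu\,S+\frac k2(1-\cos q)$. Its second derivative is $O(\mu)$, so no caustic forms during the flight. Let the action evolve by the Hamilton–Jacobi equation, and transport the amplitude as a half-density. The only residual in the free Schrödinger equation is $\hbar/2$ times the second $q$-derivative of the amplitude. Duhamel's formula then gives the stated error.

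After the second half kick, invariance of the manifold restores the phase $S/h$. No constant is added, since the action vanishes at $q=0$ throughout. The point $z$ has moved to $e^\mu z$. The lower sign follows from $\overline U=U^{-1}$.

Finally, (17) follows from $S=q^2/2+O(q^4)$ and $z=q+O(q^3)$. ∎

## V. RECURRENCE

**Lemma 4.** *Let $\mathcal A/2\hbar\to\kappa\in[0,\infty)$. Let $\psi\in L^2$ be even, and put $a=V_+^{-1}\psi$. If $\mu t=L+\sigma$ with $|\sigma|\le L/5$, then up to a constant phase*

$$U^t[\psi]=\big[V_-\big(\Xi\cdot(\mathcal Ia)_{-\sigma}\big)\big]+o(1),\qquad \Xi(y)=\exp\Big[i\kappa\cos\Big(\frac{2\pi\ln|y|}\mu+\vartheta'\Big)\Big],\tag{18}$$

*where $\vartheta'$ is independent of $y$ and $t$.*

*Proof.* Both sides are contractions in $\psi$, so we may assume $a\in C_c^\infty(\mathbb R\setminus\{0\})$. Write $s=\mu t$ for the running time.

By (15), (9) and (17), the state at $s=L/5+O(\mu)$ is $\mathcal W_+a_s+o(1)$. By (16) it keeps this form until $s=L/2+O(\mu)$, because the errors sum to $O(h^{2/5})$.

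At that time the positive branch occupies a fixed compact subset of $0<q<2\pi$. We rewrite it as a wave coming in to $q=2\pi$. Put $y^+=z(q)/\sqrt h$ and $y^-=z(2\pi-q)/\sqrt h$. By (13),

$$y^+y^-=e^{L+\Theta},\qquad \frac{S(q)}h=\Phi-\frac{S(2\pi-q)}h+\frac d\hbar .$$

The change of half-density from $y^+$ to $y^-$ turns $a_s$ into $(\mathcal Ia)_{L-s}+o(1)$. By Lemma 2, $e^{id/\hbar}$ equals $\Xi(y^-)+o(1)$ up to a constant phase. The negative branch is the mirror image. The state is therefore $\mathcal W_-(\Xi\cdot(\mathcal Ia)_{L-s})+o(1)$, up to a phase.

The function $\Xi$ is invariant under dilation by $e^\mu$, so (16) preserves this form until $s=4L/5+O(\mu)$. Then (17), (9) and (15) give (18). If $\kappa>0$, derivatives of $\Xi$ cost powers of $1/\mu$. In that case $\mu L\to\pi^2$ by (4), so these are powers of $L$, which are absorbed by the factors $h^c$. ∎

*Proof of Theorem 1.* Here $\Xi=1$, and the right side of (18) is $[e^{-i\sigma H}\mathcal M\psi]$. Iterating $m$ times gives, up to a phase,

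$$U_j^t\alpha=[e^{-i\sigma_jH}\mathcal M^mg]_j+o(1),\qquad \sigma_j=\mu_jt-mL_j .\tag{19}$$

We have $\sigma_0=O(1)$ and $\sigma_1-\sigma_0=\frac12m\epsilon L(1+o(1))+o(1)=o(L)$, so Lemma 4 applies to both systems.

The two brackets differ by the dilation $e^{-i\epsilon'G}$, where $\epsilon'=\frac12\ln(h_0/h_1)\sim\epsilon/4$. This tends to the identity on the precompact family $e^{-i\sigma_0H}\mathcal M^mg$. Since $\mathcal M$ commutes with $H$,

$$f(t)=|\langle g|e^{i(\sigma_1-\sigma_0)H}g\rangle|^2+o(1)=\operatorname{sech}(\sigma_1-\sigma_0)+o(1).$$

This is (5).

Now consider the half periods, with $\epsilon L$ bounded. The proof of Lemma 4 approximates both states, to any fixed accuracy, by states $\mathcal W_+a$. As functions of $q$, their amplitudes are bounded in $C^1$ and supported in a fixed compact subset of $0<|q|<2\pi$. By (12), integration by parts makes their overlap $O(h/|\epsilon|)$. ∎

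*Proof of Theorem 2.* Now $\mu L\to\pi^2$ and $\epsilon/\mu\to0$. Hence $\mathcal A_1/\mathcal A_0\to1$ and $\sigma_1-\sigma_0\to0$. Pass to a subsequence on which $\sigma_0$ converges. By (18), the overlap is, up to a phase and $o(1)$,

$$\langle\Xi_1b\,|\,e^{-i\epsilon'Z}\,\Xi_0b\rangle,\qquad Z=V_-^{-1}GV_-=\tfrac14P^2-y^2,$$

with $b$ a fixed unit vector. By density we take $b\in C_c^\infty(\mathbb R\setminus\{0\})$.

Expand $\Xi_j=\sum_l i^lJ_l(\kappa)e^{il\vartheta_j'}|y|^{2\pi il/\mu_j}$. The series converges uniformly. The pair of terms with both indices zero contributes $J_0(\kappa)^2+o(1)$. It remains to show that every other pair contributes $o(1)$.

Put $\lambda=2\pi l/\mu_0$ and $\lambda'=2\pi l'/\mu_1$, with $(l,l')\neq(0,0)$. The commutation relations give

$$G':=e^{i\epsilon'Z}Ge^{-i\epsilon'Z}=G\cosh2\epsilon'+\big(\tfrac14P^2+y^2\big)\sinh2\epsilon' .$$

Since $\epsilon\lambda\to0$, every smooth $b_1$ supported in $\operatorname{supp}b$ satisfies

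$$(G'-\lambda')|y|^{i\lambda}b_1=M\,|y|^{i\lambda}b_1+O(\|b_1\|_{C^2}),\qquad M(y)=\lambda-\lambda'+\frac{\epsilon'\lambda^2}{2y^2}.$$

If $l\ne l'$, then $|M|\asymp1/\mu$. If $l=l'\ne0$, then $|M|\asymp|\epsilon|/\mu^2$. In both cases $|M|\to\infty$, and $b_1=b/M$ tends to zero in $C^2$. Therefore

$$\langle|y|^{i\lambda'}b\,|\,e^{-i\epsilon'Z}|y|^{i\lambda}b\rangle=\langle(G-\lambda')|y|^{i\lambda'}b\,|\,e^{-i\epsilon'Z}|y|^{i\lambda}b_1\rangle+o(1)\to0,$$

because $(G-\lambda')|y|^{i\lambda'}b$ is bounded. ∎

A Bessel factor of similar origin is familiar from trace formulas for broken resonant tori [17].

## VI. LONG TIMES

Assume the hypotheses of Theorem 3. Then $\epsilon$, $d/\hbar$, $\Theta$ and $\Theta'$ are all $O(h^c)$. Throughout this section $\lambda$ lies in a fixed compact set.

Take a smooth function $\zeta$ with $\zeta(u)=1$ for $u\le-1$ and $\zeta(u)+\zeta(-u)=1$. Put

$$\chi(y)=\zeta(\ln|y|-L/6),\qquad \chi^*(y)=\zeta(\ln|y|-L/2)-\chi(y).$$

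Define the real function

$$e_\lambda=[\chi w_\lambda]+\mathcal W_+(\chi^*a^\lambda)+\mathcal W_-(\chi^*\overline{a^\lambda})\tag{20}$$

and the phase

$$\theta(\lambda)=\Phi+\lambda L+2\beta(\lambda),\qquad \theta'=L-D=\mu T(\lambda).\tag{21}$$

**Lemma 5.** *If $\theta(\lambda)\in2\pi\mathbb Z$, then $\|Ue_\lambda-e^{-i\mu\lambda}e_\lambda\|\le C\mu h^c$.*

*Proof.* For $0\le s\le\mu$ put

$$\psi(s)=e^{-is\lambda}\Big\{\chi w_\lambda+[\chi(e^{-s}y)-\chi]\,e^{iy^2/2}a^\lambda+[\chi(e^{s}y)-\chi]\,e^{-iy^2/2}\overline{a^\lambda}\Big\}.$$

The residual $(i\partial_s-H)\psi$ is supported where $|y|\asymp h^{-1/6}$. By (10) it is $O(|y|^{-5/2})$ there, with derivative $O(|y|^{-3/2})$. Duhamel's formula and (14) give

$$U[\chi w_\lambda]=[\psi(\mu)]+O(\mu h^{1/3}).$$

By (16), $U$ multiplies the other two terms of (20) by $e^{-i\mu\lambda}$ and replaces $\chi^*(y)$ by $\chi^*(e^{\mp\mu}y)$, with the same error.

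It remains to cancel the terms created by the moving cutoffs, each of size $O(\mu)$. At $|y|\asymp h^{-1/6}$ they cancel to $O(\mu h^{1/3})$, by (17).

For the other end, let $x(q)=\ln(|z(q)|/\sqrt h)$ and

$$v(q)=(4\pi)^{-1/2}|x'|^{1/2}e^{i(S/h+\lambda x+\beta)}.$$

The remaining terms are

$$[\zeta(u-\mu)-\zeta(u)]\,v(q)+[\zeta(-u+\Theta+\mu)-\zeta(-u+\Theta)]\,\overline{v(2\pi-q)}$$

and their mirror images. By (13), $v(q)=e^{i\theta(\lambda)}\,\overline{v(2\pi-q)}+O(h^c)$. The identity $\zeta(u)+\zeta(-u)=1$ now makes the sum $O(\mu h^c)$. ∎

The same matching shows that, for these $\lambda$ and $R\ge1$,

$$e_\lambda=\begin{cases}h^{-1/4}w_\lambda(q/\sqrt h)+O(h^c), & |q|\le h^{1/3},\\[2pt] v+\bar v+O(R^{-2}+h^c), & R\sqrt h\le|q|\le\pi .\end{cases}\tag{22}$$

In regions where $q\to0$, this holds for every $\lambda$.

We next expand the initial state. Since $|K|\le1$, both sides of (7) are uniformly continuous in $g\in L^2$. We may therefore replace $\hat g$ by a function in $C_c^\infty$, and we keep the notation $\rho=|\hat g|^2$. Let $\theta(\lambda_n)=2\pi n$, and put

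$$\Psi(s)=\sum_n\frac{2\pi\hat g(\lambda_n)}{\theta'(\lambda_n)}\,e^{-is\lambda_n}e_{\lambda_n}.\tag{23}$$

There are $O(L)$ terms, each with coefficient $O(1/L)$.

By Poisson summation, $\Psi(0)=\sum_m\int\hat g\,e^{im\theta}e_\lambda\,d\lambda$, where $e_\lambda$ may be replaced by the expressions in (22). On $|y|\le R$ the term $m=0$ is $[g]$, and two integrations by parts show that the others sum to $O(L^{-2})$. For $\ln R\le x\le L/2$, the same integrations bound the sum by $C|x'|^{1/2}x^{-2}$. Letting $R\to\infty$ gives $\Psi(0)=\alpha+o(1)$.

Lemma 5 then yields $U^t\alpha=\Psi(\mu t)+o(1)$ for $t\le L^NT$. Write $\Psi_0$ and $\Psi_1$ for these approximations in the two systems at the given time, and put $s=\mu t$.

**Lemma 6.** *Let $F$ be smooth and real, equal to $1$ on $(-\infty,u_0]$ for some $u_0>0$, and zero on $[\gamma/2-\eta,\infty)$ for some $\eta>0$. Then*

$$\langle\Psi_1|F(x/L)\Psi_0\rangle=\int\rho(\lambda)\sum_me^{-im\phi}F\Big(\Big|\frac t{T(\lambda)}-m\Big|\Big)d\lambda+o(1).\tag{24}$$

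*The same holds with $\Psi_1$ replaced by $\Psi_0$, on taking $\phi=0$ and $\gamma=1$.*

*Proof.* On the support of $F(x/L)$ we have $|\epsilon|q^2/h=O(h^c)$. By (10) and (12), the functions $e_\lambda$ of the two systems agree there to $O(h^c)$. Also $\theta_1=\theta_0+\phi+O(\epsilon)$ and $\mu_1t=s+O(\epsilon s)$. So we may build $\Psi_1$ from the unperturbed $e_{\lambda'}$, with $\theta(\lambda')+\phi\in2\pi\mathbb Z$.

For $u_0L\le X\le(\frac12-\eta)L$ we claim that

$$\int_{x\le X}e_\lambda e_{\lambda'}\,dq=\frac{\sin[(\lambda-\lambda')X+\beta(\lambda)-\beta(\lambda')]}{\pi(\lambda-\lambda')}+O(h^c).\tag{25}$$

We may assume $u_0\le1/10$. At $X=u_0L$, use (10) in Green's identity

$$(\lambda-\lambda')\int_{-Y}^Yw_\lambda w_{\lambda'}\,dy=(w_\lambda\,\partial_yw_{\lambda'}-w_{\lambda'}\,\partial_yw_\lambda)(Y).$$

The error vanishes at $\lambda=\lambda'$ and has $\lambda$-derivative $O(Y^{-2}\ln Y)$, so it can be divided by $\lambda-\lambda'$.

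For larger $X$ use the second line of (22). The slowly varying part of the product gives the increment of the sine. The part with phase $2S/h$ is $O(h^c)$ after integration by parts. This proves (25).

Integrate (25) against $-F'$. With $\xi=L(\lambda-\lambda')$ and the Schwartz function $\tilde F(\xi)=\int F(|u|)e^{-i\xi u}du$, we obtain

$$\langle e_{\lambda'}|F(x/L)e_\lambda\rangle=\frac L{2\pi}\tilde F(\xi)+O\big(\langle\xi\rangle^{-2}+h^c\big).$$

Insert this into (23), and group the terms by $\nu=\theta(\lambda)-\theta(\lambda')$, so that $\xi=\nu(1+O(1/L))$. Let $\Lambda$ be the inverse function of $\theta$. The left side of (24) becomes

$$\sum_{\nu\in\phi+2\pi\mathbb Z}\tilde F(\nu)I_\nu+o(1),\qquad I_\nu=\frac{2\pi}L\sum_n\rho(\lambda_n)e^{-i\omega(n)},$$

where $\omega(n)=s[\Lambda(2\pi n)-\Lambda(2\pi n-\nu)]$. Only bounded $\nu$ need be considered. We claim that

$$I_\nu=\int\rho(\lambda)\,e^{-i\nu t/T(\lambda)}d\lambda+o(1).\tag{26}$$

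Put $\tau=s|\nu|/L^2$. Differentiating $\Lambda'=1/(L-D)$ gives, for $r\ge1$,

$$\omega^{(r)}(n)=\pm(2\pi)^r\,\tau L^{-r}\,[D^{(r)}(\lambda_n)+O(1/L)].$$

If $\tau\le L^{1/2}$, then $\omega(n)=\nu t/T(\lambda_n)+o(1)$ and $\omega'=o(1)$. So $I_\nu$ is a Riemann sum for the integral.

If $\tau>L^{1/2}$, both sides of (26) tend to zero. For the integral this follows by integration by parts away from $\lambda=0$.

For the sum, choose $r\ge2$ with $L^{-3/2}<\Delta:=\tau L^{-r}\le L^{-1/2}$. This $r$ is bounded in terms of $N$. Since $D$ is analytic and not a polynomial, $D^{(r)}$ has finitely many zeros in $\operatorname{supp}\rho$. Remove small neighbourhoods of them. On each remaining interval $|\omega^{(r)}|\asymp\Delta$, and van der Corput's derivative test [18] bounds the partial sums of $e^{-i\omega(n)}$ by

$$C\big(L\,\Delta^{1/(2^r-2)}+L^{1-2^{2-r}}\Delta^{-1/(2^r-2)}\big)=o(L).$$

Summation by parts proves (26). Poisson summation over $\nu$ now gives (24). ∎

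*Proof of Theorem 3.* Suppose first that $\gamma<1$. Take a smooth partition $1=F_1+F_2+F_3$ in the variable $x/L$, with

- $F_1$ supported below $\gamma/2-\eta$;
- $F_2$ supported within $2\eta$ of $\gamma/2$;
- $F_3$ supported above $\gamma/2+\eta$.

The contribution of $F_1$ is given by Lemma 6.

For $F_3$ use the second line of (22). The products have phases $\pm S_0/h_0\pm S_1/h_1$. By (12), their $x$-derivatives have modulus at least $c|\epsilon|q^2/h\ge h^{-\eta}$, and their second derivatives are at most a constant times the first. Integration by parts makes this contribution $o(1)$.

For $F_2$, Cauchy–Schwarz gives the bound $\|\Psi_1\|\langle\Psi_0|F_2\Psi_0\rangle^{1/2}$. Apply the last statement of Lemma 6 to $F_1+F_2$ and to $F_1$. This gives

$$\langle\Psi_0|F_2\Psi_0\rangle\le\int_{E_\eta}\rho\,d\lambda+o(1),\qquad E_\eta=\big\{\lambda:|\operatorname{dist}(t/T(\lambda),\mathbb Z)-\gamma/2|\le2\eta\big\}.$$

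If $\gamma=1$, take $F_2=1-F_1$ and $F_3=0$. The same bound then follows from $\|\Psi_0\|^2=\int\rho+o(1)$.

The kernel in (24) differs from $K$ only on $E_\eta$. It remains to show that this set has small weight. We have

$$\frac t{T(\lambda)}=\frac tT+\frac t{LT}\,\frac{D(\lambda)}{1-D(\lambda)/L}.\tag{27}$$

On a subsequence where $t/LT\to0$, the hypothesis makes $E_\eta\cap\operatorname{supp}\rho$ empty for small $\eta$. On a subsequence where $t/LT$ is bounded below, $D'\neq0$ shows that $E_\eta\cap\operatorname{supp}\rho$ has measure $O(\eta)$ outside any fixed neighbourhood of $\lambda=0$. Letting $\eta\to0$ proves (7). ∎

*Proof of the Corollary.* Parts (a) and (b) follow from (7) and (27).

For (c), write $K(u)$ as $e^{-i\phi_*u}$ times a function of period one. That function has mean $2\sin(\gamma\phi_*/2)/\phi_*$. Approximate it in $L^1$ by trigonometric polynomials. The nonconstant harmonics give frequencies of modulus at least $\pi$, so their contributions vanish by (27) and integration by parts.

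If $|\phi_*|t/LT\to\infty$, the remaining term vanishes too, as does the right side of (8). If $|\phi_*|t/LT$ is bounded, then $\phi_*\to0$, the mean tends to $\gamma$, and (27) gives (8). ∎

Finally, the ordering in [2] is $B^{-1}UB$, up to a phase. It replaces $\alpha$ by $B_j\alpha=\alpha+o(1)$ and inserts the factor $B_1B_0^{-1}$, whose phase is $O(\epsilon\mu q^2/h)$. This factor tends to $1$ on the returning states of Sec. V and on the support of $F_1$. In the oscillatory integrals it changes (12) only by a relative amount $O(\mu)$. All the results therefore hold for that ordering too.

## VII. CONCLUSION

Recurrence of fidelity does not require nearly harmonic motion. At the hyperbolic point of the weakly kicked rotor the fidelity recurs at multiples of $T\simeq\ln(16/h)/\sqrt k$, with height $\operatorname{sech}(m\epsilon L/2)$. The exponentially thin chaotic layer can reduce this height as soon as its lobes reach the size $\hbar$. For perturbations that are powers of $h$, Eq. (7) describes the recurrences, their collapse after about $\ln(1/h)$ periods, and the later plateau.

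These statements are asymptotic, and they require $k\to0$ with $\mathcal A=O(\hbar)$. The regime of fixed $k$ with $\hbar\to0$ is not covered, and at the threshold we have treated only the first return. For the parameters of [2], $k=0.3$ and $\hbar=2\pi/500$, one has $L\approx6.6$, which is comparable with $|D(0)|\approx4.2$. The recurrence and collapse times are not yet separated there, which is consistent with the irregular signal reported in that work.

## REFERENCES

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] R. Sankaranarayanan and A. Lakshminarayan, *Recurrence of fidelity in near integrable systems*, arXiv:nlin/0307005.

[3] T. Prosen and M. Žnidarič, New J. Phys. **5**, 109 (2003).

[4] T. Gorin, T. Prosen, T. H. Seligman and M. Žnidarič, Phys. Rep. **435**, 33 (2006).

[5] Y. S. Weinstein and C. S. Hellberg, arXiv:quant-ph/0411162.

[6] W.-G. Wang, G. Casati and B. Li, arXiv:quant-ph/0609112.

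[7] M. Abb, I. Guarneri and S. Wimberger, arXiv:0907.0610.

[8] M. Combescure and D. Robert, arXiv:quant-ph/0510151.

[9] Y. Colin de Verdière and B. Parisse, Commun. Math. Phys. **205**, 459 (1999).

[10] T. Paul, *Échelles de temps pour l'évolution quantique à petite constante de Planck*, arXiv:0901.3200.

[11] O. Lablée, arXiv:1007.3660.

[12] Q. Hummel, B. Geiger, J. D. Urbina and K. Richter, arXiv:1812.09237.

[13] D. A. Wisniacki, E. Vergini, R. M. Benito and F. Borondo, arXiv:nlin/0402022.

[14] E. Fontich and C. Simó, Ergod. Th. Dynam. Sys. **10**, 295 (1990).

[15] V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

[16] *NIST Digital Library of Mathematical Functions*, §13.7.

[17] S. Tomsovic, M. Grinberg and D. Ullmo, Phys. Rev. Lett. **75**, 4346 (1995).

[18] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), Theorems 5.9, 5.11 and 5.13.
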